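# Implicit Regularization in High-Dimensional Linear Regression via a Logistic Inequality

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhao, Yang and He showed that early-stopped gradient descent on a Hadamard product parametrization estimates a sparse regression vector with no dimension-dependent cost for its strong signals. This work gives a short, self-contained proof of their theorem. We compare the iterates with the oracle least squares estimator, so that the noise drops out of the updates of the strong signals. The largest relative error among these signals then obeys a single logistic inequality, which covers both the escape from the origin and the convergence that follows. One stability estimate controls everything else. The proof covers the entire stopping window, including the unbounded window of the noiseless case, and allows a constant step size.

## 1 Introduction

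Consider the linear model $y=X\beta^*+w$, where $X\in\mathbb R^{n\times p}$, the noise $w$ has independent sub-Gaussian entries of scale $\sigma$, and $\beta^*$ has $s$ nonzero components. Penalized estimators such as the lasso (Tibshirani, 1996) exploit this sparsity, but they also shrink the large coefficients. An alternative is to write $\beta=g\circ l$ as an entrywise product (Hoff, 2017) and to run gradient descent on the unpenalized loss $(2n)^{-1}\|X(g\circ l)-y\|^2$ from a point of size $\alpha$.

Zhao, Yang and He (2022), abbreviated ZYH below, analyzed this method under a restricted isometry condition. Suppose that $s_1$ signals are strong and $s_2$ are weak. Their main theorem states that, throughout a long window of stopping times, the squared error is at most of order
$$\alpha^2+\sigma^2\frac{s_1}{n}+\sigma^2\frac{s_2\log p}{n}.$$

In this work, we derive that theorem from a deterministic fact. Let $\hat\beta$ be the least squares fit on the strong signals, and let $\lambda$ be the largest correlation of its residual with a column of $X$. After a burn-in, gradient descent with step size $\eta$ satisfies
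$$\|\beta_t-\hat\beta\|_1\le C\,p\alpha^2e^{5\eta\lambda t}$$
for as long as the right side is small. The statistical rate is then just the rate of least squares. The proof of this fact consists of a one-step stability estimate and a scalar recursion.

## 2 Background and Our Approach

### 2.1 Setup and notations

Let $p\ge2$ and $[p]=\{1,\dots,p\}$. The support of $\beta^*$ is split into a nonempty set $S_1$ of strong signals and a set $S_2$ of weak signals, of sizes $s_1$ and $s_2$. Put
$$N=[p]\setminus S_1,\qquad \Sigma=n^{-1}X^TX,\qquad E=\Sigma-I,\qquad \nu=\sigma\sqrt{\log p/n}.$$
For $J\subset[p]$, the vector $x_J\in\mathbb R^p$ agrees with $x$ on $J$ and is zero elsewhere. The Euclidean norm is $\|\cdot\|$. Squares of vectors, sums of a scalar and a vector, and inequalities involving vectors are entrywise.

### 2.2 Related literature

The proof of ZYH adapts the matrix sensing analysis of Li et al. (2018). The closest other work is Vaškevičius et al. (2019), who reduce the dynamics to perturbed one-dimensional sequences. Fan et al. (2020) and Li et al. (2021) use related decompositions for single index models and deeper parametrizations. Appendix B compares these arguments with ours.

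Several of our ingredients are borrowed. The change of variables in Section 2.3 appears in ZYH and in Vaškevičius et al. (2019), and the latter also use the monotonicity of $u_t\circ v_t$. Osher et al. (2016) compare an early-stopped Bregman path with the oracle estimator. Logistic growth of decoupled modes is familiar from Saxe et al. (2014), and Gidel et al. (2019) treat it in discrete time by passing to reciprocals.

Relative entropy is the classical potential for multiplicative updates (Kivinen and Warmuth, 1997) and for Lotka–Volterra systems, whose link with this model is noted by Berthier (2023). Vaškevičius et al. (2020), Wu and Rebeschini (2021) and Chou et al. (2023) apply such potentials to sparse problems. Our contribution is to combine these ideas into one logistic inequality for the coupled system and one stability estimate that serves at all times.

### 2.3 Gradient descent around the oracle estimator

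With $\beta_t=g_t\circ l_t$ and $G_t=n^{-1}X^T(X\beta_t-y)$, the algorithm is
$$g_{t+1}=g_t-\eta\, l_t\circ G_t,\qquad l_{t+1}=l_t-\eta\, g_t\circ G_t,\qquad g_0=\alpha\mathbf 1,\quad l_0=0.$$
Set $u_t=(g_t+l_t)^2/4$, $v_t=(g_t-l_t)^2/4$ and $\gamma=\alpha^2/4$. Then $\beta_t=u_t-v_t$, and
$$u_{t+1}=u_t\circ(1-\eta G_t)^2,\qquad v_{t+1}=v_t\circ(1+\eta G_t)^2,\qquad u_0=v_0=\gamma\mathbf 1. \tag{1}$$

Let the oracle estimator $\hat\beta$ minimize $\|X\beta-y\|$ over vectors supported on $S_1$. Define
$$r_t=\beta_t-\hat\beta,\qquad \zeta=n^{-1}X^T(y-X\hat\beta),\qquad \lambda=\|\zeta\|_\infty .$$
The normal equations say that $\zeta_{S_1}=0$. Subtracting the two updates in (1) gives
$$r_{t+1}=r_t-d_t\circ G_t,\qquad G_t=r_t+Er_t-\zeta, \tag{2}$$
where
$$d_t=\eta\,u_t\circ(2-\eta G_t)+\eta\,v_t\circ(2+\eta G_t).$$
We will show that $0\le d_t\le1$. For a strong signal, $r_{t+1,j}$ is then a convex combination of $r_{t,j}$ and the small cross term $-(Er_t)_j$. This identity contains neither a noise term nor a discretization error.

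## 3 Theoretical Analysis

### 3.1 Assumptions

**Definition 1.** The matrix $X$ has the $(k,\delta)$-Restricted Isometry Property if $|x^TEx|\le\delta\|x\|^2$ for all $k$-sparse $x$. Equivalently, every principal submatrix of $E$ of order at most $k$ has spectral norm at most $\delta$.

Let $m=\min_{j\in S_1}|\beta^*_j|$ and $\kappa=\|\beta^*\|_\infty/m$. The assumptions are those of ZYH, with $C_0\ge1$ a common bound on their constants.

**Assumption 1.** The $w_i$ are independent and $\mathbb E\, e^{aw_i}\le e^{a^2\sigma^2/2}$ for all real $a$. Each column of $X$ has norm $\sqrt n$.

**Assumption 2.** The signals satisfy $\nu\log p\le C_0m$, $\ \|\beta^*_{S_2}\|_\infty\le C_0\nu$ and $\|\beta^*\|_\infty\le C_0$.

**Assumption 3.** The matrix $X$ has the $(s+1,\delta)$-Restricted Isometry Property with $\delta\le C_0/\{\kappa\sqrt s\log(1/\alpha)\}$.

**Assumption 4.** The tuning parameters satisfy $0<\alpha\le C_0/p$ and $0<\eta\le C_0/\{\kappa\log(1/\alpha)\}$.

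Order conditions of this kind have two customary readings: either the constants are arbitrary and $p$ is large, or $p$ is arbitrary and the constants are sufficiently small. Some such convention is needed because large steps are unstable, and ZYH rely on one when they use $\eta m\le1/2$ and $\delta\kappa\le1/4$. We cover both readings through their common consequence
$$\max\{\alpha,\ \eta,\ \kappa\delta\sqrt s,\ \nu/m\}\le c_0, \tag{3}$$
where $c_0$ is a small constant. Indeed, Assumptions 2–4 make each of these four quantities $O(1/\log p)$.

### 3.2 Finite sample error bound

**Theorem 1** (ZYH, Theorem 3.1). *Let $c_3=256$ and let $c_4>0$ be arbitrary. There are constants $c_0,c_5>0$, depending only on $C_0$ and $c_4$, with the following property. Under Assumptions 1–4, read as in (3), and for any $M>1$, with probability at least $1-p^{-1}-e^{-Ms}$ every iterate in the window*
$$c_3\frac{\log(1/\alpha)}{\eta m}\le t\le c_4\max\Big\{\frac{\log(1/\alpha)}{\eta m},\ \frac1{\eta\sigma\sqrt{\log p/n}}\Big\} \tag{4}$$
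*satisfies*
$$\|\beta_t-\beta^*\|^2\le c_5\Big(\alpha^2+\sigma^2\frac{Ms_1}{n}+\sigma^2\frac{s_2\log p}{n}\Big).$$

We add three remarks. First, the proof gives the stronger conclusion $\|\beta_t-\hat\beta\|_1=O(\alpha)$ throughout (4). Thus gradient descent essentially computes the oracle estimator.

Second, the step size enters only through $\eta\le c_0$. The factor $\kappa\log(1/\alpha)$ in Assumption 4 is not needed.

Third, we assume no relation between $\alpha$ and either $m$ or $\sigma$. When $\sigma=0$, the bound holds at all times after the burn-in.

## 4 Discussion

The proof uses randomness only to bound the error and the residual correlations of a least squares fit. It therefore applies to any noise model for which those two bounds are available. The restricted isometry condition is used mainly to make the cross term in (2) small in every coordinate. A restricted eigenvalue condition does not provide this, so our argument does not settle the conjecture of ZYH that such a condition suffices.

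## Appendix A. Proofs of the Results

### A.1 Some useful results

Write $\mu=\delta\sqrt s$. The first lemma is a standard cumulative coherence bound, in the sense of Tropp (2004).

**Lemma 1.** *Under the $(s+1,\delta)$-Restricted Isometry Property, every $x\in\mathbb R^p$ satisfies*
$$\|Ex\|_\infty\le\mu\max\{\|x\|_\infty,\ \|x\|_1/s\}.$$

*Proof.* Any $s$ entries of a row of $E$ lie in one row of a principal submatrix of order at most $s+1$. They therefore have Euclidean norm at most $\delta$ and absolute sum at most $\mu$. If $\|x\|_\infty\le1$ and $\|x\|_1\le s$, then $\sum_k|E_{jk}||x_k|$ is at most the sum of the $s$ largest $|E_{jk}|$. ∎

The second lemma is the usual analysis of least squares.

**Lemma 2.** *Suppose that Assumptions 1–3 hold and $\mu\le1/4$. There is $C_1=C_1(C_0)$ such that, for $M>1$, with probability at least $1-p^{-1}-e^{-Ms}$,*
$$\|\hat\beta-\beta^*\|_\infty+\lambda\le C_1\nu,\qquad \|\hat\beta-\beta^*\|^2\le C_1\sigma^2\,\frac{Ms_1+s_2\log p}{n}.$$

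*Proof.* Let $\xi=n^{-1}X^Tw$ and $\Delta=\hat\beta-\beta^*$, so that $\zeta=\xi-\Sigma\Delta$. Since $\zeta_{S_1}=0$,
$$\Delta=\xi_{S_1}-(E\Delta)_{S_1}-\beta^*_{S_2}.$$
The vector $\Delta$ is supported on $S_1\cup S_2$. Hence the middle term has at most half the norm of $\Delta$, in $\ell_2$ by Definition 1 and in $\ell_\infty$ by Lemma 1. In both norms, therefore, $\|\Delta\|\le2\|\xi_{S_1}\|+2\|\beta^*_{S_2}\|$. Also $\lambda\le\|\xi\|_\infty+2\|\Delta\|_\infty$. By Assumption 2 it remains to bound $\xi$, and we may assume $\sigma>0$.

For fixed $x$, the variable $x^T\xi$ is sub-Gaussian with variance proxy $\sigma^2x^T\Sigma x/n$. A union bound over the coordinates gives
$$\mathbb P(\|\xi\|_\infty>3\nu)\le2p^{-7/2}\le p^{-2}.$$
The unit sphere of $\mathbb R^{S_1}$ has a $1/2$-net of at most $5^{s_1}$ points (Vershynin, 2018, Corollary 4.2.13). On this net $x^T\Sigma x\le2$ and $\max_x x^T\xi\ge\|\xi_{S_1}\|/2$. Thus, for $k>0$,
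$$\mathbb P\big\{\|\xi_{S_1}\|^2>16\sigma^2(2s_1+k)/n\big\}\le5^{s_1}e^{-2s_1-k}\le e^{-k}.$$
Take $k=Ms_1+2s_2\log p$. Then $e^{-k}=e^{-Ms}$ if $s_2=0$, and $e^{-k}\le p^{-2}$ otherwise. Since $2p^{-2}\le p^{-1}$, the lemma follows. ∎

### A.2 Gradient descent error dynamics

Sections A.2–A.4 are deterministic. Changing the sign of the $j$th column of $X$ only changes the signs of the $j$th entries of $l_t$, $\beta_t$, $G_t$, $\hat\beta$ and $\zeta$. We may therefore take $\hat\beta\ge0$. Assume unit diagonal for $\Sigma$ and the $(s+1,\delta)$-Restricted Isometry Property. Assume also that, for some numbers $\hat m$ and $B$,
$$0<\hat m\le\hat\beta_j\le B\le1\ \ (j\in S_1),\qquad \mu B\le\frac{\hat m}4,\qquad \lambda\le1,\qquad \alpha\le1,\qquad \eta\le\frac1{10}. \tag{5}$$
In particular, $\delta\le\mu\le1/4$ and $\gamma\le1/4$.

Define the relative entropies
$$\phi_{t,j}=u_{t,j}+v_{t,j}-\hat\beta_j-\hat\beta_j\log(u_{t,j}/\hat\beta_j)\ \ge0,$$
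where the last two terms are zero for $j\in N$. For $J=N$ or $J=[p]$, we measure the error on $J$ by
$$U_t(J)=\max\Big\{s\|r_{t,J}\|_\infty,\ \sum_{j\in J}\phi_{t,j},\ p\alpha^2\Big\}.$$
Since $|r_{t,j}|\le u_{t,j}+v_{t,j}=\phi_{t,j}$ on $N$, both choices of $J$ give
$$\|r_{t,N}\|_1\le\sum_{j\in N}(u_{t,j}+v_{t,j})\le U_t(J),\qquad \|r_{t,J}\|_1\le2U_t(J). \tag{6}$$

The first proposition says that this error grows only through the residual correlations and the coordinates outside $J$.

**Proposition 1** (One-step stability). *Assume (5), and let $J$ be $N$ or $[p]$. Suppose that $U_t(J)\le1$, $\|r_t\|_\infty\le1$ and $0<u_t\circ v_t\le\gamma^2$. Then $0<u_{t+1}\circ v_{t+1}\le\gamma^2$, $\ \eta u_t\le d_t\le1$, and*
$$U_{t+1}(J)\le e^{5\eta q}\,U_t(J),\qquad\text{where } q=\lambda+\mu\|r_{t,J^c}\|_\infty .$$

The second proposition is the bound announced in the introduction. Put
$$L=\log(1/\gamma)>1,\qquad K=\max\{1,\ \mu BL/\hat m\},\qquad T_1=\frac{16L}{\eta\hat m},\qquad \varepsilon_t=p\alpha^2e^{84K+5\eta\lambda t}.$$
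We make no attempt to optimize the constants.

**Proposition 2** (Tracking the oracle). *Assume (5). If $T\ge T_1$ is an integer and $\varepsilon_T\le1$, then $\|\beta_T-\hat\beta\|_1\le\varepsilon_T$.*

### A.3 Proof of Proposition 1

Drop the index $t$, and write $U=U_t(J)$ and $h=u+v$. Since $\min(u_j,v_j)\le\gamma$,
$$h_j\le|\beta_j|+2\gamma\le5/2. \tag{7}$$
By (6) we have $\|r\|_1\le s+1\le 2s$, so Lemma 1 gives $\|G\|_\infty\le1+2\mu+\lambda\le3$. Thus $\eta\|G\|_\infty\le1/2$, and
$$\eta h\le d\le3\eta h\le1 .$$
One step of (1) multiplies $u\circ v$ by $(1-\eta^2G^2)^2\in(0,1]$. This proves the first two claims.

Next write
$$G_j=(\Sigma r_J)_j+z_j\quad(j\in J),\qquad z=(Er_{J^c}-\zeta)_J .$$
For both choices of $J$, the vector $z$ is supported on $N$. Since $r_{J^c}$ is $s$-sparse, Lemma 1 gives $\|z\|_\infty\le q$. We bound the two nonconstant terms of $U_{t+1}(J)$ in turn.

*The maximum norm.* By (6) and Lemma 1, $\|Er_J\|_\infty\le2\mu U/s\le U/s$. For $j\in N$, (7) gives $h_j\le U/s+\alpha^2/2\le3U/(2s)$, so $d_j|z_j|\le5\eta qU/s$. For every $j\in J$, (2) now yields
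$$|r_{t+1,j}|\le(1-d_j)|r_j|+d_j|(Er_J)_j|+d_j|z_j|\le(1+5\eta q)\,U/s .$$

*The entropy.* Since $-\log(1-a)\le a+a^2$ for $|a|\le1/2$, (1) gives
$$\phi_{t+1,j}-\phi_{t,j}\le-2\eta\, r_jG_j+\eta^2(h_j+2\hat\beta_j)G_j^2 .$$
Let $Q=r_J^T\Sigma r_J\ge0$. By (6),
$$\sum_{j\in J}r_jG_j=Q+r_N^Tz\ge Q-qU .$$
The Cauchy–Schwarz inequality for the form $\Sigma$ gives $(\Sigma r_J)_j^2\le Q$ for every $j$, and $\|(\Sigma r_J)_{S_1}\|^2\le(1+\delta)Q$. Using (7) on $J\cap S_1$ and (6) on $N$, we obtain
$$\sum_{j\in J}(h_j+2\hat\beta_j)G_j^2\le5(1+\delta)Q+U(2Q+2q^2)\le12Q+2q^2U .$$
Consequently,
$$\sum_{j\in J}\phi_{t+1,j}\le(1+2\eta q+2\eta^2q^2)\,U-(2\eta-12\eta^2)\,Q\le e^{2\eta q}\,U .\qquad∎$$

### A.4 Proof of Proposition 2

Let
$$V_t=U_t(N),\qquad \rho_t=\max_{j\in S_1}\frac{|r_{t,j}|}{\hat\beta_j},\qquad \tau=\inf\{t\ge0:\ sBL\rho_t\le4KV_t\}.$$
We apply Proposition 1 with $J=N$ before time $\tau$, and with $J=[p]$ from time $\tau$ on. The value $\tau=0$ is allowed.

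**Step 1: The logistic inequality.** We show by induction that, for $t\le\min(\tau,T_1)$,
$$\rho_t\le1,\qquad u_t\ge\gamma\hat\beta,\qquad 0<u_t\circ v_t\le\gamma^2,\qquad V_t\le p\alpha^2e^{5\eta t(\lambda+\mu B)}. \tag{8}$$
Because $u_t\ge\beta_t$ and $5\eta T_1\mu B\le80K$, these bounds imply
$$u_t\ge\max(1-\rho_t,\gamma)\,\hat\beta,\qquad V_t\le e^{-4K}\varepsilon_t\le1. \tag{9}$$

At $t=0$ we have $\rho_0=1$ and $V_0=p\alpha^2$, so (8) holds. Suppose that it holds at some $t<\min(\tau,T_1)$. Proposition 1 with $J=N$ gives the last two bounds in (8) at time $t+1$.

For the first two, apply Lemma 1 to $r_{t,S_1}$ and to $r_{t,N}$. Using (5), the inequality $t<\tau$ and the definition of $K$, we get
$$\|Er_t\|_\infty\le\mu B\rho_t+\frac{\mu V_t}{s}\le\Big(\mu B+\frac{\mu BL}{4K}\Big)\rho_t\le\frac{\hat m\rho_t}2 .$$
Fix $j\in S_1$. By (2),
$$r_{t+1,j}=(1-d_{t,j})\,r_{t,j}-d_{t,j}(Er_t)_j, \tag{10}$$
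so $|r_{t+1,j}|\le(1-d_{t,j}/2)\rho_t\hat\beta_j$. By (9), $d_{t,j}\ge\eta u_{t,j}\ge\eta\hat m(1-\rho_t+\gamma)/2$. With $\omega=\eta\hat m/4$, this gives the logistic inequality
$$\rho_{t+1}\le\rho_t\,\{1-\omega(1-\rho_t+\gamma)\}. \tag{11}$$
In particular, $\rho_{t+1}\le1$.

If $G_{t,j}\le0$, then $u_{t+1,j}\ge u_{t,j}\ge\gamma\hat\beta_j$. Otherwise $r_{t,j}>-(Er_t)_j\ge-\hat\beta_j/2$, and (10) gives $u_{t+1,j}\ge\beta_{t+1,j}\ge\hat\beta_j/2\ge\gamma\hat\beta_j$. This completes the induction.

**Step 2: The bound $\tau\le T_1$.** Suppose that $\tau>T_1$, so that $\rho_t>0$ for $t\le T_1$. Put $x_t=1/\rho_t-1+\gamma$. Taking reciprocals in (11) and using $(1-a)^{-1}\ge1+a$ gives
$$x_{t+1}\ge(1+\omega)x_t,\qquad x_0=\gamma .$$
Since $T_1=4L/\omega$ and $\omega\le1/40$, at $t=\lfloor T_1\rfloor$ we have $(1+\omega)^t\ge e^{3L}=\gamma^{-3}$. Hence $\rho_t\le1/x_t\le\gamma^2$, and
$$sBL\rho_t\le sL\gamma^2\le s\gamma\le V_t .$$
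This contradicts $\tau>T_1$.

**Step 3: Stability after time $\tau$.** For $0\le\rho\le1$ we have $\max(1-\rho,\gamma)\ge e^{-2L\rho}$: use the first term if $\rho\le1/2$ and the second otherwise. For $j\in S_1$, (8) gives $\beta_{\tau,j}\ge0$ and hence $v_{\tau,j}\le\gamma$. Together with (9), these facts yield
$$\phi_{\tau,j}=r_{\tau,j}+2v_{\tau,j}+\hat\beta_j\log(\hat\beta_j/u_{\tau,j})\le2\gamma+3BL\rho_\tau .$$
Also $s\|r_{\tau,S_1}\|_\infty\le sB\rho_\tau$. By the definition of $\tau$, (9) and the inequality $28K\le e^{4K}$,
$$U_\tau([p])\le V_\tau+2s\gamma+3sBL\rho_\tau\le14KV_\tau\le\varepsilon_\tau/2 .$$

Now apply Proposition 1 repeatedly with $J=[p]$, for which $q=\lambda$. It gives $U_t([p])\le\varepsilon_t/2$ for $\tau\le t\le T$. Its hypotheses persist because $\|r_t\|_\infty\le U_t([p])\le\varepsilon_T\le1$. Finally, (6) gives $\|r_T\|_1\le\varepsilon_T$. ∎

### A.5 Proof of Theorem 1

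We first normalize. With $D=2C_0$, replace $(y,g_t,l_t,\eta)$ by $(y/D,\ g_t/\sqrt D,\ l_t/\sqrt D,\ D\eta)$. This preserves the iteration and the values of $\kappa$, $\eta m$ and $\eta\nu$. For small $c_0$, it multiplies $\log(1/\alpha)$ by a factor between 1 and 2. The assumptions and the error bound change only in their constants. It is therefore enough to prove the theorem with $\|\beta^*\|_\infty\le1/2$ and $c_3=128$.

Work on the event of Lemma 2. For small $c_0$ we have $C_1\nu\le m/2$. Thus (3) implies (5) with $\hat m=m/2$ and $B=2\kappa m$. Since $L\le4\log(1/\alpha)$, we also have
$$T_1\le\frac{128\log(1/\alpha)}{\eta m},\qquad K\le16C_0,$$
the second bound coming from Assumption 3.

Let $t$ lie in the window (4), so that $t\ge T_1$. Put $\theta=C_0/(p\alpha)\ge1$. Then $\log(1/\alpha)\le\log p+\log\theta$, while $\nu/m\le\min(C_0/\log p,\ c_0)$. Hence
$$5\eta\lambda t\le5C_1c_4\Big\{1+\frac\nu m\log\frac1\alpha\Big\}\le5C_1c_4\,(1+C_0+c_0\log\theta).$$
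This also holds when $\sigma=0$, since then $\lambda=0$.

Take $c_0\le1/(5C_1c_4)$. Because $p\alpha^2\theta=C_0\alpha$, we obtain $\varepsilon_t\le C_2\alpha$, where $C_2$ depends only on $C_0$ and $c_4$. Take also $c_0\le1/C_2$, so that $\varepsilon_t\le1$. Proposition 2 now gives $\|\beta_t-\hat\beta\|_1\le C_2\alpha$. By Lemma 2,
$$\|\beta_t-\beta^*\|^2\le2C_2^2\alpha^2+2C_1\sigma^2\,\frac{Ms_1+s_2\log p}{n}.\qquad∎$$

## Appendix B. Point-by-point Comparisons with Earlier Proofs

1. **Structure.** ZYH use five auxiliary lemmas and five propositions. They track null, weak and strong coordinates separately, and prove exponential growth for each sign of a strong signal. They then prove local convergence by expanding $\|\beta_{t+1}-\beta^*\|^2$ to fourth order in $\eta$, with noise in each term. Here the noise and the weak signals enter the dynamics only through $\hat\beta$ and the number $\lambda$. Growth and local convergence are the single inequality (11), which is read off from the convex combination (10).

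2. **Range of validity.** Two steps in the arXiv version of the original proof give less, as written, than the theorem states. Its final recursion has the form $a_{t+1}\le(1-\eta m)a_t+\epsilon$, whose fixed point is $\epsilon/(\eta m)$ rather than $\epsilon$. After the burn-in, it controls the small coordinates up to a time of order $1/(\eta\max\{\delta\alpha,\nu\})$, which can fall short of (4) when $\nu\ll\delta\alpha$. Neither issue arises here. Inequality (11) has no additive term, and Proposition 1 with $J=[p]$ has growth rate proportional to $\lambda$.

3. **Coordinatewise analyses.** Vaškevičius et al. (2019) study one-dimensional multiplicative sequences under two kinds of perturbation, one bounded and one proportional to the current error. Step 1 above needs only the proportional kind and one scalar sequence. Their main theorem does not contain Theorem 1: it needs $\alpha=O(p^{-2})$ and has an extra logarithm of the sparsity in the strong-signal rate. It does allow $\delta\sqrt s$ of order $1/\log\kappa$, an improvement on ZYH that we do not recover.

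4. **Mirror descent analyses.** Vaškevičius et al. (2020) give short potential arguments for mirror descent, which bound the excess risk at a suitable stopping time. Even et al. (2023) and Bartolomaeus and Rauhut (2026) study the implicit bias of discrete gradient descent through modified mirror descent schemes. Declèves et al. (2026) obtain the parametric rate for the limiting saddle-to-saddle path under Gaussian design. Theorem 1 concerns every gradient descent iterate in (4), at positive $\alpha$ and $\eta$. Our proof works with these iterates directly and needs no auxiliary algorithm or limit.
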